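\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\ed}{^{\epsilon,\delta}}
\newcommand{\Ted}{T_{\epsilon,\delta}}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Sharp perturbation threshold for a two-parameter relaxation]{The sharp size of admissible initial perturbations for a two-parameter hyperbolic relaxation of the incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
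We study the hyperbolic approximation of the incompressible Navier-Stokes equations on $\TT^d$, $d\ge2$, that combines artificial compressibility (parameter $\epsilon$) with a relaxation of the stress (parameter $\delta$). For all relative sizes of the parameters we determine how large an initial perturbation may be. In the Wiener norm the threshold is $\Lambda=\min\{\delta^{-1/2},\kappa+\kappa^{-1}\}$, where $\kappa^2=\epsilon/(\delta(\epsilon+\delta))$. Below it, the velocity converges on the whole lifespan of the limit, even for large ill-prepared data. At it, solutions may blow up or miss the correct limit. In particular, all fixed smooth data are admissible if and only if $\delta/\sqrt\epsilon$ has no accumulation point in $(0,\infty)$. For $d\ge3$ the Wiener norm cannot be replaced by the maximum norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of the incompressible Navier-Stokes equations
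\begin{equation}\label{eq:ns}
\dive u=0,\qquad \partial_tu+\dive(u\otimes u)=-\nabla p+\Delta u,\qquad u(0,\cdot)=u_0
\end{equation}
on $\TT^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$. In terms of $U=u\otimes u-\nabla u$, the momentum balance is $\partial_tu+\dive U+\nabla p=0$. Huang, Rohde, Yong and Zhang \cite{HRYZ} proposed to relax both the constraint and the definition of $U$:
\begin{equation}\label{eq:relax}
\left\{\
\begin{aligned}
&\epsilon\partial_tp\ed+\dive u\ed=0,\\
&\partial_tu\ed+\dive U\ed+\nabla p\ed=0,\\
&\delta\partial_tU\ed+\nabla u\ed=u\ed\otimes u\ed-U\ed.
\end{aligned}\right.
\end{equation}
The data $(p_0\ed,u_0\ed,U_0\ed)$ are always smooth, and $\Ted$ denotes the lifespan of the smooth solution. The first equation is the artificial compressibility of Chorin and Temam \cite{Chorin,Temam}. The third is the relaxation of Brenier, Natalini and Puel \cite{BNP}, studied further in \cite{PR,Hachicha,IRZ}.

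Convergence of \eqref{eq:relax} to \eqref{eq:ns} for small initial perturbations was proved in \cite{HRYZ} on $\TT^2$, and by Huang, Rohde and Zhang \cite{HRZ} on $\TT^3$. Theorems 2.6--2.8 of \cite{HRZ} go further and allow velocity perturbations of order one in $L^\infty$. They require $\epsilon\le\mu_*\delta$ with a small $\mu_*$, weighted $H^2$ bounds, and a small initial divergence. More general parameter regimes are left open there. Wang and Lin \cite{WL1} added a pressure corrector under the same two-dimensional hypotheses. In \cite{WL2} they treated $d=3$ and $\epsilon\asymp\delta$, for perturbations with small scale-critical weighted $H^2$ energy. This class contains concentrated packets whose height is a small multiple of $\delta^{-1/2}$. In all these results the perturbation tends to zero in $L^2$, so the data are asymptotically divergence-free.

Our purpose is to remove the restrictions on the parameters and on the divergence, and to find the exact admissible amplitude. Put
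\begin{equation}\label{eq:Lambda}
c=\Big(\frac1\epsilon+\frac1\delta\Big)^{1/2},\qquad
\kappa=\frac1{c\delta}=\Big(\frac{\delta^2}\epsilon+\delta\Big)^{-1/2},\qquad
\Lambda=\min\big\{\delta^{-1/2},\ \kappa+\kappa^{-1}\big\}.
\end{equation}
Up to absolute constants, $\Lambda$ takes the following values.
\[
\begin{array}{c|c|c|c|c}
&\epsilon\le\delta^3&\delta^3\le\epsilon\le\delta^2&\delta^2\le\epsilon\le\delta&\delta\le\epsilon\\ \hline
\Lambda&\delta^{-1/2}&\delta/\sqrt\epsilon&\sqrt\epsilon/\delta&\delta^{-1/2}
\end{array}
\]
We show that, among perturbations that are small in a scale-critical norm, all those of amplitude $o(\Lambda)$ are admissible and some of amplitude $\mathcal O(\Lambda)$ are not. Here amplitude means the Wiener norm, which is $\mathcal O(1)$ in the order-one theorems of \cite{HRZ}. The convergence theorem also allows acoustic data that do not tend to zero at all.

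The number $\kappa$ has a simple meaning. A short sound wave travels with speed $c$, is damped at the rate $\kappa^2/2$, and acts on itself through a Riccati term of strength $\kappa$. A wave of amplitude $B\gg\kappa$ therefore blows up after a time of order $1/(\kappa B)$. Fixed data survive if $\kappa\to\infty$, because damping wins, and also if $\kappa\to0$, because the blow-up is postponed. At the scaling $\delta\asymp\sqrt\epsilon$ between these two regimes, order-one data can blow up in order-one time.

Several tools are borrowed. We use the space of Lei and Lin \cite{LeiLin}, with time norms in the manner of Chemin and Lerner \cite{CL}. Our second linear energy is a frequency-wise form of the modulated energy of \cite{BNP} and of the compensated functional of \cite{WL1}. For $\kappa\to\infty$ we use Schochet's filtering \cite{Schochet}, and the averaged system is solved using the one-dimensional structure of acoustic resonances, as in Masmoudi \cite{Masmoudi} and Danchin \cite{Danchin}. That sound waves exert essentially a gradient force is an observation of Lions and Masmoudi \cite{LM}. Blow-up for the hyperbolic Burgers equation is known from \cite{Escudero,IRZ}. Our waves may circle the torus many times, so we combine an analysis along characteristics with a local use of the test function method \cite{MP}. The remaining two counterexamples use a second Picard iterate, as in \cite{BP}, and the focusing of nonlinear waves, as in \cite{JMR}.

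Section~\ref{sec:main} contains the statements and the linear estimates. Section~\ref{sec:below} proves convergence, Section~\ref{sec:at} constructs the counterexamples, and Section~\ref{sec:concl} concludes.

\textbf{Notations.} Constants $C$ do not depend on $(\epsilon,\delta)$. We write $(\nabla u)_{ij}=\partial_ju_i$ and take divergences row by row. For $f=\sum_{k\in2\pi\mathbb Z^d}f_ke^{ik\cdot x}$ and $\langle k\rangle=\max\{1,|k|\}$, let
\[
\|f\|_s=\sum_k\langle k\rangle^s|f_k|,\qquad \|f\|_{\rho,s}=\sum_k\langle k\rangle^s\|f_k\|_{L^\rho(0,T)}.
\]
The space with norm $\|\cdot\|_s$ is $X^s$. Thus $X^0\subset L^\infty$ is the Wiener algebra, and $X^{-1}$ is critical for \eqref{eq:ns}. The space with norm $\|\cdot\|_{2,0}$ is $Y_T$. It embeds in $L^2(0,T;X^0)$ with constant one. The norms $\|\cdot\|_{\rho,0}$ obey H\"older's inequality, and $\|fg\|_{2,-1}\le2\|f\|_{\infty,1}\|g\|_{2,-1}$. The Leray projector is $\PP$, which is the identity on constants, and $\QQ=I-\PP$. Their symbols are $\PP_k$ and $\QQ_k$. Adding a constant to $p\ed$ changes nothing, so we take it mean-free except in Section~\ref{sec:at}.

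\section{Main results}\label{sec:main}

Unless the parameters are said to be fixed, $(\epsilon,\delta)$ runs through an arbitrary sequence tending to $(0,0)$. The symbols $o$, $\mathcal O$ and the word ``eventually'' refer to this sequence. A solution $u\in Y_T$ of \eqref{eq:ns} means a mild solution with divergence-free $u_0\in X^{-1}$. Every smooth solution on a compact interval $[0,T]$ qualifies.

\subsection{Perturbations below the threshold}

\begin{theorem}\label{thm:conv}
Let $d\ge2$, $T<\infty$, and let $u\in Y_T$ solve \eqref{eq:ns}. Assume that
\begin{gather}
\PP u_0\ed\to u_0\ \text{ in }X^{-1},\qquad (\QQ u_0\ed,\sqrt\epsilon\,p_0\ed)\ \text{ is relatively compact in }X^{-1},\label{eq:H1}\\
\sqrt\delta\,\|\PP u_0\ed\|_0+\delta\,\|\dive U_0\ed\|_{-1}\to0,\label{eq:H2}\\
A:=\|\QQ u_0\ed\|_0+c^{-1}\|p_0\ed\|_0=o(\Lambda).\label{eq:H3}
\end{gather}
Then eventually $\Ted>T$, and
\[
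\|\PP u\ed-u\|_{Y_T}\to0,\qquad \QQ u\ed\to0\ \text{ in }\mathcal D'((0,T)\times\TT^d).
\]
Moreover:
\begin{enumerate}
\item[(i)] If $A=\mathcal O(1+\kappa)$, then $u\ed$ is bounded in $Y_T$.
\item[(ii)] If $A=o(1+\kappa)$ and $\|(\QQ u_0\ed,\sqrt\epsilon\,p_0\ed)\|_{-1}\to0$, then $u\ed\to u$ in $Y_T$.
\item[(iii)] All of this holds for $T=\infty$, with $\Ted=\infty$, if the $u_0\ed$ are mean-free and $A=o(\kappa)$.
\end{enumerate}
\end{theorem}

A bound in $Y_T$ yields error estimates in all Sobolev norms.

\begin{proposition}\label{prop:rate}
Let $u$ be a smooth solution on $[0,T]$, $T<\infty$, and let $s\ge0$. If $\Ted>T$ and $\|u\ed\|_{Y_T}\le M$, then, with $C=C(u,T,s,M)$,
\[
\sup_{[0,T]}\|u\ed-u\|_{H^s}\le C\Big(\|u_0\ed-u_0\|_{H^s}+\sqrt\epsilon\,\|p_0\ed\|_{H^s}
+\delta\|(1-\delta\Delta)^{-\frac12}\dive U_0\ed\|_{H^s}+\sqrt\epsilon+\delta\Big).
\]
\end{proposition}

\begin{remark}
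Splitting the Fourier series gives $\|v\|_{-1}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ for $d\le3$. It also gives $\|v\|_0^2\le C\|v\|_{H^1}\|v\|_{H^2}$ for $d=3$, and $\|v\|_0^2\le C\|v\|_{L^2}\|v\|_{H^2}$ for $d=2$. The hypotheses of \cite[Theorems 2.6--2.8]{HRZ} therefore imply \eqref{eq:H1} and
\[
\|u_0\ed\|_0=\mathcal O(1),\qquad \|\dive U_0\ed\|_{-1}=\mathcal O(\delta^{-1/2}),\qquad A=\mathcal O(\delta^{1/4}\kappa).
\]
So Theorem~\ref{thm:conv} applies. Proposition~\ref{prop:rate} with $s=0,1,2$ returns the velocity and vorticity bounds of those theorems. We do not reprove their separate bounds on the divergence.

Arguing by contradiction, one also obtains a uniform version of Theorem~\ref{thm:conv}. There is $\eta=\eta(u,T)>0$ such that $\Ted>T$ whenever $\epsilon+\delta$, $\|(u_0\ed-u_0,\sqrt\epsilon\,p_0\ed)\|_{-1}$, $A/\Lambda$ and the quantity in \eqref{eq:H2} are at most $\eta$. By the same interpolation inequalities, this contains the existence statement of \cite[Theorem 2.1]{WL2}.
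\end{remark}

\subsection{Perturbations at the threshold}

Fix $\chi\in C_c^\infty((-1,0))$ with $0\le\chi\le1=\max\chi$. For $0<h\le1/2$, let $\chi_h$ be the $1$-periodic function equal to $\chi(x/h)-h\int\chi$ on $[-1,0]$. It is mean-free, and $\|\chi_h\|_0\le C$, $\|\chi_h\|_{-1}\le C\sqrt h$.

\begin{theorem}\label{thm:blow}
There is an absolute constant $K\ge24$ with the following property. Let $\epsilon,\delta>0$ be fixed, and let
\[
B\ge K\kappa,\qquad 0<h\le K^{-1}\min\{1,\ c(\epsilon+\delta),\ c/(\kappa B)\}.
\]
Then the solution with $u_0\ed=B\chi_h(x_1)e_1$, $p_0\ed=0$, $U_0\ed=0$ satisfies $\Ted\le24/(\kappa B)$.
\end{theorem}

Here $\PP u_0\ed=0$, so the corresponding Navier-Stokes solution is $u\equiv0$.

\begin{theorem}\label{thm:wrong}
For every sufficiently small $\eta>0$ there are divergence-free $u_0\ed$ with $\|u_0\ed\|_0\le2\eta\delta^{-1/2}$ and $\|u_0\ed\|_{-1}\to0$ for which the following holds. The solutions with $p_0\ed=0$, $U_0\ed=0$ are global, but no subsequence of $u\ed$ tends to $0$ in $\mathcal D'((0,1)\times\TT^d)$.
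\end{theorem}

Together, the three theorems give two characterizations.

\begin{corollary}\label{cor:sharp}
For positive numbers $B=B(\epsilon,\delta)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $B=o(\Lambda)$.
\item[(b)] Let $u$ be any smooth solution on a compact interval $[0,T]$, and let the perturbation $V_0=(u_0\ed-u_0,\sqrt\epsilon\,p_0\ed,\sqrt\delta\,U_0\ed)$ satisfy $\|V_0\|_{-1}\to0$ and $\|V_0\|_0=\mathcal O(B)$. Then eventually $\Ted>T$, and $u\ed\to u$ in $\mathcal D'((0,T)\times\TT^d)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:fixed}
The following are equivalent.
\begin{enumerate}
\item[(a)] The ratio $\delta/\sqrt\epsilon$ has no accumulation point in $(0,\infty)$.
\item[(b)] Let $(p_0^*,u_0^*,U_0^*)$ be any smooth data independent of $(\epsilon,\delta)$, and let the solution $u$ of \eqref{eq:ns} with $u_0=\PP u_0^*$ be smooth on $[0,T]$, $T<\infty$. Then eventually $\Ted>T$.
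\end{enumerate}
In that case $\sup_{[0,T]}\|\PP u\ed-u\|_{H^s}=\mathcal O(\sqrt\epsilon+\delta)$ for every $s\ge0$.
\end{corollary}

\begin{remark}
The two admissible regimes differ for large times. Take fixed smooth data with mean-free velocity. If $\delta/\sqrt\epsilon\to0$ and $u\in Y_\infty$, the solution is eventually global by Theorem~\ref{thm:conv}(iii). If $\delta/\sqrt\epsilon\to\infty$, the fixed datum of Theorem~\ref{thm:blow} with $B=1$ and $h=1/K$ has $\Ted\to\infty$, but $\Ted\le24/\kappa<\infty$.
\end{remark}

One would like to measure amplitude in $L^\infty$ alone. This is impossible for $d\ge3$, in any parameter regime.

\begin{theorem}\label{thm:Linf}
Let $d\ge3$ and fix $\epsilon,\delta>0$. For every $\eta>0$ there are smooth data satisfying $\|(p_0\ed,u_0\ed,U_0\ed)\|_{L^\infty}\le\eta$ and $\Ted\le\eta$.
\end{theorem}

\subsection{Preliminaries}

System \eqref{eq:relax} is semilinear symmetric hyperbolic, with characteristic speeds $0$, $\pm\delta^{-1/2}$, $\pm c$. Local existence \cite{Kato}, uniqueness and finite propagation speed are classical. The energy estimate
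\begin{equation}\label{eq:energy}
\frac d{dt}\|(\sqrt\epsilon\,p\ed,u\ed,\sqrt\delta\,U\ed)\|_{H^s}^2\le\|u\ed\otimes u\ed\|_{H^s}^2\le C_s\|u\ed\|_{L^\infty}^2\|u\ed\|_{H^s}^2
\end{equation}
shows that the solution continues as long as $\|u\ed\|_{Y_t}$ stays bounded.

Write $F=u\ed\otimes u\ed$ and
\[
w=\PP u\ed,\quad a=\QQ u\ed,\quad q=\sqrt\epsilon\,p\ed,\quad \sigma=\Delta^{-1}\dive\dive U\ed,\quad f=\Delta^{-1}\dive\dive F.
\]
Then \eqref{eq:relax} gives
\begin{gather}
\delta\partial_t^2w+\partial_tw-\Delta w=-\PP\dive F,\label{eq:w}\\
\sqrt\epsilon\,\partial_tq+\dive a=0,\qquad \partial_ta+\nabla(\epsilon^{-1/2}q+\sigma)=0,\qquad \delta\partial_t\sigma+\dive a=f-\sigma.\label{eq:a}
\end{gather}
With $\nu=\epsilon+\delta$, $r=c^{-1}(\epsilon^{-1/2}q+\sigma)$, $z=\delta\sigma-\sqrt\epsilon\,q$ and $g=f-\sigma$, system \eqref{eq:a} becomes
\begin{equation}\label{eq:arz}
\partial_ta+c\nabla r=0,\qquad \partial_tr+c\dive a=\kappa g,\qquad \partial_tz=g=f-\kappa r-z/\nu.
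\end{equation}

The mean of $u\ed$ is constant. For $k\ne0$ put $\mu=|k|$ and $n=k/\mu$. Both parts of the $k$th mode solve
\begin{equation}\label{eq:mode}
q'=-\omega\alpha,\qquad \alpha'=\omega q+\mu\sigma,\qquad \delta\sigma'=-\mu\alpha-\sigma+f.
\end{equation}
In the \emph{acoustic} case, $\omega=\mu/\sqrt\epsilon$ and $(q,\alpha,\sigma,f)$ stands for $(q_k,\,in\cdot a_k,\,\sigma_k,\,f_k)$. In the \emph{shear} case, $\omega=0$ and it stands for $(0,\,iw_k,\,\PP_kU\ed_kn,\,\PP_kF_kn)$.

Let $f=0$, and set $\beta=\alpha+\delta\alpha'$, $\gamma=q+\delta q'$. Then
\begin{equation}\label{eq:bg}
\beta'=\omega\gamma-\mu^2\alpha,\qquad \gamma'=-\omega\beta.
\end{equation}
Hence $E_1=|q|^2+|\alpha|^2+\delta|\sigma|^2$ and $E_2=|\beta|^2+|\gamma|^2+\delta\mu^2|\alpha|^2$ satisfy
\begin{equation}\label{eq:E12}
E_1'=-2|\sigma|^2,\qquad E_2'=-2\mu^2|\alpha|^2.
\end{equation}
Let $K_\mu$ (shear) and $L_\mu$ (acoustic) be the function $\alpha$ with $f=0$ and data $(q,\alpha,\sigma)=(0,0,1/\delta)$. Duhamel's formula reads
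\begin{equation}\label{eq:duhamel}
w=w^L+\cS F,\quad a=a^L+\cA F,\qquad (\cS F)_k=-iK_\mu*\PP_kF_kn,\quad(\cA F)_k=-iL_\mu*\QQ_kF_kn.
\end{equation}
Here $w^L,a^L$ are the free evolutions of the data, and $*$ is convolution on $(0,t)$. Similarly $u=e^{t\Delta}u_0+\cS_0[u\otimes u]$, where $\cS_0$ has the kernel $\mu e^{-\mu^2t}$. Let $\Pi_N$ be the projection on the modes $|k|>N\ge0$.

\begin{lemma}\label{lem:lin}
For all $\epsilon,\delta,\mu>0$, the kernels $K_\mu$ and $L_\mu$ have $L^2(0,\infty)$ norm at most $2^{-1/2}$ and are bounded by $\min\{\mu,\delta^{-1/2}\}$. In particular, $\cS$, $\cA$ and $\cS+\cA$ have norm at most one from $\|\cdot\|_{1,0}$ to $\|\cdot\|_{2,0}$. Furthermore,
\begin{align}
\|\Pi_Nw^L\|_{Y_\infty}&\le C\big(\|\Pi_Nw_0\|_{-1}+\sqrt\delta\,\|w_0\|_0+\delta\|\dive U_0\ed\|_{-1}\big),\label{eq:wL}\\
\|\Pi_Na^L\|_{Y_\infty}&\le C\big(\|\Pi_N(a_0,q_0)\|_{-1}+A/\kappa+\delta\|\dive U_0\ed\|_{-1}\big),\label{eq:aL}
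\end{align}
and, with the hat denoting the Fourier transform in time,
\begin{equation}\label{eq:K}
\|K_\mu'\|_{L^2}\le\mu\delta^{-1/2},\qquad |\tau\hat K_\mu(\tau)|\le\mu,\qquad |\hat K_\mu(\tau)|\le2\max\{\mu^{-1},\sqrt\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
The kernels have $E_1(0)=1/\delta$ and $E_2(0)=\mu^2$. By \eqref{eq:E12} this gives the $L^2$ bounds, including that of $K_\mu'=\mu\sigma$. It also gives $|\alpha|\le\delta^{-1/2}$ and $|\beta|\le\mu$. Since $\alpha+\delta\alpha'=\beta$ and $\alpha(0)=0$, we get $|\alpha|\le\mu$. The operator bounds follow from Young's inequality.

For general data,
\[
\|\alpha\|_{L^2}\le\frac{\sqrt{E_2(0)}}\mu\le\frac{|\alpha_0|+|q_0|}\mu+\frac{\delta\omega}\mu\big(|\alpha_0|+|q_0|\big)+\sqrt\delta\,|\alpha_0|+\delta|\sigma_0|.
\]
Sum over $k$, using $\delta/\sqrt\epsilon\le\kappa^{-1}$, $\sqrt\delta\le\kappa^{-1}$ and $\delta=(\kappa c)^{-1}$. This proves \eqref{eq:wL} and \eqref{eq:aL}.

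Finally, the Laplace transform of \eqref{eq:mode} gives
\begin{equation}\label{eq:symbols}
\hat K_\mu(\tau)=\frac\mu{\mu^2-\delta\tau^2+i\tau},\qquad
\hat L_\mu(\tau)=\frac\mu{\mu^2+i(1+i\delta\tau)(\tau-\omega^2/\tau)}.
\end{equation}
The second bound in \eqref{eq:K} is immediate. For the third, distinguish whether $\delta\tau^2\le\mu^2/2$ or not.
\end{proof}

\begin{lemma}\label{lem:gron}
Let $0\le\phi\in L^2(0,T_1)$, and let $y(t)=\|v\|_{Y_t}$ be finite for $t<T_1$. If
\[
y(t)\le\eta+\int_0^t\phi\|v\|_0\,ds\qquad(t<T_1),
\]
then $y\le C\eta$, where $C$ depends only on $\|\phi\|_{L^2}$. The same is true with $\phi+\|v\|_0$ in place of $\phi$ in the integral, provided $\eta$ is small in terms of $\|\phi\|_{L^2}$.
\end{lemma}

\begin{proof}
Split $(0,T_1)$ into at most $1+4\|\phi\|_{L^2}^2$ intervals $(t_j,t_{j+1})$ on which $\phi$ has $L^2$ norm at most $1/2$. Let $I(t)$ be the right-hand side of the hypothesis. On such an interval $I(t)\le I(t_j)+y(t)/2\le I(t_j)+I(t)/2$, so $I$ at most doubles. For the second claim, apply the first as long as $y\le1$, and use the continuity of $y$.
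\end{proof}

By Lemmas~\ref{lem:lin} and \ref{lem:gron} and the continuation criterion, we have the following \emph{stability principle}. Suppose that $\tilde u=\tilde u\ed$ is bounded in $Y_T$ and that
\begin{equation}\label{eq:stab}
\tilde u=w^L+a^L+(\cS+\cA)[\tilde u\otimes\tilde u]+o(1)\quad\text{in }Y_T.
\end{equation}
Then $u\ed$ eventually exists up to time $T$, and $\|u\ed-\tilde u\|_{Y_T}\to0$.

\section{Convergence below the threshold}\label{sec:below}

It suffices to prove Theorem~\ref{thm:conv} along subsequences. So we may assume that $(a_0,q_0)\to(a_*,q_*)$ in $X^{-1}$ and that one of the following holds:
\[
\text{(1) }\kappa\to\infty;\qquad\text{(2) }\kappa\text{ is bounded and }A=o(\kappa);\qquad\text{(3) }\kappa\to0\text{ and }T<\infty.
\]
Indeed, if $\kappa$ has a finite positive limit, then \eqref{eq:H3} means $A=o(\kappa)$. We first examine a single frequency.

\begin{lemma}\label{lem:mode}
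Fix $\mu$, let $f=0$ in \eqref{eq:mode}, and let $\alpha_0,q_0,\delta\sigma_0$ be bounded. Then, in $L^2(0,\infty)$,
\begin{align*}
\alpha&=(\alpha_0+\mu\delta\sigma_0)e^{-\mu^2t}+o(1)&&\text{in the shear case},\\
\alpha&=e^{-\mu^2t/2}\big[(\alpha_0+\mu\delta\sigma_0)\cos\omega t+q_0\sin\omega t\big]+o(1)&&\text{in the acoustic case, if }\kappa\to\infty.
\end{align*}
\end{lemma}

\begin{proof}
In both cases $\delta\omega\to0$. By \eqref{eq:E12}, $\|\delta\sigma\|_{L^2}=\mathcal O(\sqrt\delta)$ and $\|\alpha\|_{L^2}=\mathcal O(1)$. Write \eqref{eq:bg} as
\[
\beta'=\omega\gamma-\mu^2\beta+\mu^2\delta\alpha',\qquad\gamma'=-\omega\beta,\qquad\text{where}\quad\delta\alpha'=\delta\omega(\gamma+\delta\omega\alpha)+\mu\delta\sigma.
\]
The data are $\beta(0)=\alpha_0+\mu\delta\sigma_0+o(1)$ and $\gamma(0)=q_0+o(1)$. In the shear case $\delta\alpha'\to0$ in $L^2$, and the claim follows from $\alpha=\beta-\delta\alpha'$.

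In the acoustic case, let $\mathsf M=\left(\begin{smallmatrix}-\mu^2&\omega\\-\omega&0\end{smallmatrix}\right)$ and $\tilde\omega=(\omega^2-\mu^4/4)^{1/2}=\omega+o(1)$. Then
\[
e^{t\mathsf M}=e^{-\mu^2t/2}\big(\cos\tilde\omega t+\tilde\omega^{-1}(\mathsf M+\mu^2/2)\sin\tilde\omega t\big).
\]
Hence $\|\gamma\|_{L^2}\le C(1+\|\delta\alpha'\|_{L^2})$ on every interval $(0,t)$, uniformly in $t$. Inserting this in the formula for $\delta\alpha'$ and absorbing gives $\|\delta\alpha'\|_{L^2}\to0$. The formula for $e^{t\mathsf M}$ now proves the claim.
\end{proof}

Lemma~\ref{lem:mode} handles each mode of $w^L$, and \eqref{eq:wL} controls the high modes uniformly. So \eqref{eq:H1} and \eqref{eq:H2} imply $w^L\to e^{t\Delta}u_0$ in $Y_T$. The lemma also gives $K_\mu\to\mu e^{-\mu^2t}$ in $L^2$. By dominated convergence in $k$, in all three cases,
\begin{equation}\label{eq:ushear}
u=w^L+\cS[u\otimes u]+o(1)\quad\text{in }Y_T.
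\end{equation}

\subsection{Proof of Theorem~\ref{thm:conv} in case (1)}

Here $\Lambda\le2\kappa$, so $A=o(\kappa)$. The acoustic waves need not be small, and they must be included in $\tilde u$.

\textbf{Step I. The averaged system.} Let $\Gamma$ be the set of $\zeta=(k,\tau)$ with $k\in2\pi\mathbb Z^d\setminus\{0\}$ and $\tau=\pm|k|$. We seek amplitudes $b_\zeta(t)\in\mathbb Ck$, $\zeta\in\Gamma$, with $b_{-\zeta}=\overline{b_\zeta}$. Set also $b_{(k,0)}=u_k$, and let
\[
\Phi_\zeta=\sum_{\zeta'+\zeta''=\zeta}b_{\zeta'}\otimes b_{\zeta''},
\]
where $\zeta',\zeta''$ range over $\Gamma\cup(2\pi\mathbb Z^d\times\{0\})$. The averaged system is
\begin{equation}\label{eq:avg}
\partial_tb_\zeta+\frac{|k|^2}2b_\zeta=-\frac i2\QQ_k\Phi_\zeta k,\qquad b_\zeta(0)=\frac12\Big(a_{*,k}-\frac k\tau q_{*,k}\Big),\qquad\zeta\in\Gamma.
\end{equation}
We claim that it has a solution with $\|b\|_{Y_T}:=\sum_\Gamma\|b_\zeta\|_{L^2(0,T)}<\infty$.

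Write $|\cdot|_p$ for the norm of $\ell^p(\Gamma)$. The Duhamel term of \eqref{eq:avg} is bounded in $Y_t$ by $\int_0^t|\Phi|_1\,ds$, and
\begin{equation}\label{eq:Phi}
|\Phi|_p\le(2\|u\|_0+|b|_1)|b|_p,\qquad p=1,2.
\end{equation}
A contraction argument gives a solution on a maximal interval $[0,T_1)$, $T_1\le T$. If $\|b\|_{Y_{T_1}}<\infty$ and $T_1<T$, then $\sum|b_\zeta(T_1)|/|k|<\infty$ and the solution can be continued. It therefore suffices to bound $\|b\|_{Y_{T_1}}$.

Choose $t_0\in(0,T_1)$ with $|b(t_0)|_1<\infty$. Freezing one factor $b$ in $\Phi$ turns \eqref{eq:avg} into a linear equation. By \eqref{eq:Phi}, its coefficient is locally square integrable in time as an operator on both $\ell^1$ and $\ell^2$. On short intervals its Picard iteration thus converges both in $Y$ and in the energy space. So $|b|_2$ is bounded and $D:=\big||k|b\big|_2$ is square integrable on compact subintervals of $[t_0,T_1)$. This justifies the energy identity below.

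If $\zeta_1+\zeta_2+\zeta_3=0$ with all $\zeta_j\in\Gamma$, equality holds in the triangle inequality. Hence $\zeta_j=\tau_j(e,1)$ and $b_{\zeta_j}=\beta_je$ for a single unit vector $e$. Up to a constant factor, the cubic term in the energy identity is $\sum\tau_1\beta_1\beta_2\beta_3$ over such triples. It vanishes by symmetrization, because $\tau_1+\tau_2+\tau_3=0$. Consequently
\[
\frac d{dt}|b|_2^2+D^2\le2\|u\|_0|b|_2D,
\]
and Gronwall's inequality gives $D\in L^2(t_0,T_1)$.

On each line $\mathbb R(e,1)$, the points of $\Gamma$ are the nonzero integer multiples of one point, which has $|k|\ge2\pi$. By Cauchy-Schwarz, the sum of $|b_\zeta|$ over the line is at most $D$. Two points of $\Gamma$ contribute to $\Phi$ on $\Gamma$ only if they lie on the same line. Hence
\[
|\Phi|_1\le\big(2\|u\|_0+\min\{|b|_1,D\}\big)|b|_1.
\]
The coefficient belongs to $L^2(0,T_1)$, so Lemma~\ref{lem:gron} proves the claim.

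\textbf{Step II. The residual.} Put $e_\zeta=e^{i(k\cdot x+\tau t/\sqrt\epsilon)}$ and $\tilde u=u+\sum_\Gamma b_\zeta e_\zeta$. This field is bounded in $Y_T$, and $\tilde u\otimes\tilde u=\sum_\zeta\Phi_\zeta e_\zeta$. The $\Phi_\zeta$ do not depend on the parameters, and $\sum_\zeta\|\Phi_\zeta\|_{L^1(0,T)}<\infty$. By Lemma~\ref{lem:lin} and dominated convergence, we may treat each term separately. By Lemma~\ref{lem:mode}, we may replace $K_\mu$ by $\mu e^{-\mu^2t}$ and $L_\mu$ by $\frac\mu2e^{-\mu^2t/2}(e^{i\omega t}+e^{-i\omega t})$.

For $\psi\in L^2(\mathbb R)$ and $\phi\in L^1(\mathbb R)$, Plancherel's theorem and the Riemann-Lebesgue lemma give $\|\psi*(e^{i\lambda t}\phi)\|_{L^2}\to0$ as $|\lambda|\to\infty$. So only the terms with $\tau=0$ survive in $\cS$, and only those with $\zeta\in\Gamma$ survive in $\cA$. The latter give
\[
\cA[\tilde u\otimes\tilde u]=-\frac i2\sum_\Gamma e_\zeta\int_0^te^{-|k|^2(t-s)/2}\QQ_k\Phi_\zeta(s)k\,ds+o(1).
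\]
Moreover, $a^L=\sum_\Gamma e^{-|k|^2t/2}b_\zeta(0)e_\zeta+o(1)$ by Lemma~\ref{lem:mode} and \eqref{eq:aL}. Thus \eqref{eq:avg} yields $a^L+\cA[\tilde u\otimes\tilde u]=\tilde u-u+o(1)$.

For $\tau=0$, the tensor $\Phi_{(k,0)}-(u\otimes u)_k$ is a sum of multiples of $k'\otimes k''+k''\otimes k'$ with $k'+k''=k$ and $|k'|=|k''|$. Such a tensor maps $k$ to $|k|^2k/2$, which $\PP_k$ annihilates. Hence $\cS[\tilde u\otimes\tilde u]=\cS[u\otimes u]+o(1)$. Together with \eqref{eq:ushear}, this proves \eqref{eq:stab}.

Finally, $\PP\tilde u=u$, and $\QQ\tilde u\to0$ in distributions by the Riemann-Lebesgue lemma. If $(a_*,q_*)=0$, then $b=0$ on $\Gamma$. All assertions follow.

\subsection{Proof of Theorem~\ref{thm:conv} in case (2)}

Since $\kappa$ is bounded, eventually $\epsilon\le\delta$, and so $\sqrt\epsilon\le\sqrt2/c$. Then $\|(a_0,q_0)\|_0\le\sqrt2A\to0$, and $a^L\to0$ by \eqref{eq:aL}.

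For fixed $\mu$, the function $\hat L_\mu$ is bounded in $L^2$ and tends to zero locally uniformly, by \eqref{eq:symbols}. The Fourier transform of a function $\phi\in L^1$ is bounded and vanishes at infinity. Hence $\|L_\mu*\phi\|_{L^2}\to0$, and $\cA[u\otimes u]\to0$ in $Y_T$. In view of \eqref{eq:ushear}, condition \eqref{eq:stab} holds with $\tilde u=u$. Thus $u\ed\to u$ in $Y_T$.

\subsection{Proof of Theorem~\ref{thm:conv} in case (3)}

Now $a$ may be unbounded in $Y_T$, and the stability principle does not apply. Put $B=1+A$. By \eqref{eq:H3},
\[
\theta:=B(\kappa+\sqrt\delta)\to0.
\]
We use the identities $c^{-1}=\kappa\delta$ and $\epsilon/\nu=\kappa^2\delta$, and the eventual bound $\epsilon c\le2\kappa\delta$. By \eqref{eq:H2}, eventually
\[
\|(a_0,r_0)\|_0\le A+\kappa,\qquad\|z_0\|_0\le1,\qquad\|w_0\|_0+\sqrt\delta\,\|\dive U_0\ed\|_{-1}\le\delta^{-1/2}.
\]
We make the bootstrap assumption
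\begin{equation}\label{eq:boot}
\|w-u\|_{2,0}\le1,\qquad\|(a,r)\|_{\infty,0}\le2B,
\end{equation}
where all norms are taken on an interval $[0,t]$ with $t\le T$ and $t<\Ted$. It holds for small $t$. Below, $C$ may depend on $u$ and $T$.

\textbf{Step I. The acoustic amplitude.} Assumption \eqref{eq:boot} gives $\|f\|_{1,0}\le CB^2$. The last equation in \eqref{eq:arz} then yields
\[
\|g\|_{1,0}\le\|z_0\|_0+2\|f-\kappa r\|_{1,0}\le CB^2,\qquad \|z\|_{\infty,0}\le CB^2.
\]
The first two equations give $\frac d{dt}|(a_k,r_k)|\le\kappa|g_k|$. Hence
\begin{equation}\label{eq:ar}
\|(a,r)\|_{\infty,0}\le A+C\kappa B^2\le\tfrac32B.
\end{equation}
Let $\xi=-\sqrt\epsilon\,\nabla\Delta^{-1}q$, so that $\partial_t\xi=a$. Since $\sqrt\epsilon\,q=\kappa\delta r-\kappa^2\delta z$, we have
\begin{equation}\label{eq:xi}
\|\xi\|_{\infty,1}\le C\delta\theta.
\end{equation}

\textbf{Step II. The term $a\otimes a$.} As $a$ is a gradient, $\dive(a\otimes a)=a\dive a+\nabla|a|^2/2$. By \eqref{eq:arz}, $c\,a\dive a=\kappa ga-\partial_t(ra)-c\nabla r^2/2$. Therefore
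\[
\PP\dive(a\otimes a)=c^{-1}\PP\big(\kappa ga-\partial_t(ra)\big).
\]
Recall that $(\cS F)_k=-\mu^{-1}K_\mu*(\PP\dive F)_k$. Since $K_\mu(0)=0$,
\begin{equation}\label{eq:ibp}
K_\mu*\phi'=K_\mu'*\phi-K_\mu\phi(0).
\end{equation}
Lemma~\ref{lem:lin} and Plancherel's theorem now give
\[
\|\cS[a\otimes a]\|_{2,0}\le c^{-1}\big(\kappa\|ga\|_{1,0}+\|ra\|_{2,0}+\|r_0a_0\|_0\big)\le C\kappa\delta(\kappa B^3+B^2)\le C\theta.
\]

\textbf{Step III. The mixed term $H=a\otimes w+w\otimes a$.} We first bound $\partial_tw$. The identity for $E_1$ gives $\|\partial_tw^L\|_{2,-1}\le\delta^{-1/2}$. By \eqref{eq:K}, any tensor field $G$ satisfies
\[
\|\partial_t\cS G\|_{2,-1}\le\min\{\delta^{-1/2}\|G\|_{1,0},\ \|G\|_{2,0}\}.
\]
Apply the first bound to $w\otimes w$ and the second to $H+a\otimes a$. This gives
\[
\|\partial_tw\|_{2,-1}\le C(\delta^{-1/2}+B^2)\le C\delta^{-1}.
\]

By \eqref{eq:K}, the modes $|k|>\delta^{-1/2}$ contribute at most $2\sqrt\delta\,\|H\|_{2,0}\le C\sqrt\delta B\le C\theta$ to $\|\cS H\|_{2,0}$. For the other modes write
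\begin{equation}\label{eq:H}
H=\partial_tH_1-H_2,\qquad H_1=\xi\otimes w+w\otimes\xi,\qquad H_2=\xi\otimes\partial_tw+\partial_tw\otimes\xi.
\end{equation}
By \eqref{eq:ibp}, \eqref{eq:K} and \eqref{eq:xi}, their contribution is at most
\[
\delta^{-1/2}\|H_1\|_{2,0}+\|H_1(0)\|_0+2\|H_2\|_{2,-1}\le C\delta\theta\,(\delta^{-1/2}+\delta^{-1})\le C\theta.
\]

\textbf{Step IV. Conclusion.} Steps II and III, together with \eqref{eq:duhamel} and \eqref{eq:ushear}, show that
\[
w-u=\cS[w\otimes w-u\otimes u]+o(1)\quad\text{in }Y_t,
\]
uniformly in $t$. Lemma~\ref{lem:gron} gives $\|w-u\|_{Y_t}=o(1)$. This and \eqref{eq:ar} improve \eqref{eq:boot}. By continuity and the continuation criterion, $\Ted>T$ and the estimates hold on $[0,T]$. By \eqref{eq:xi}, $a=\partial_t\xi\to0$ in distributions. Assertions (i) and (ii) follow from the first inequality in \eqref{eq:ar}. The proof of Theorem~\ref{thm:conv} is complete.

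\subsection{Proof of Proposition~\ref{prop:rate}}

The error $(p\ed-p,\,v,\,U\ed-U)$, where $v=u\ed-u$, solves the linear part of \eqref{eq:relax}. The source is $-\epsilon\partial_tp$ in the first equation and $u\ed\otimes u\ed-u\otimes u-\delta\partial_tU$ in the third. Split the error into the free evolution of its data, with velocity $v^L$, and a remainder $(p^*,v^*,U^*)$ with zero data.

The contributions of $\alpha_0,q_0$ to $v^L$ are bounded by means of $E_1$. That of $\sigma_0$ is at most $\delta\min\{\mu,\delta^{-1/2}\}|\sigma_0|$, by Lemma~\ref{lem:lin}. So $v^L$ obeys the asserted bound.

Let $E=\|(\sqrt\epsilon\,p^*,v^*,\sqrt\delta\,U^*)\|_{H^s}^2$. As in \eqref{eq:energy},
\[
E'\le C(\epsilon+\delta^2)+C\big(1+\|u\ed\|_{L^\infty}^2\big)\big(E+\|v^L\|_{H^s}^2\big).
\]
The coefficient is integrable in time, and Gronwall's inequality finishes the proof.

\section{Failure at the threshold}\label{sec:at}

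Both blow-up theorems end with the same local statement. It says that a thin pulse which runs into an almost quiet region cannot escape Riccati blow-up. We write $|W|=|R|+|S|+|Z|$.

\begin{lemma}\label{lem:local}
There is $\eta_0>0$ such that, for $0<\ell\le\eta\le\eta_0$, no $C^1$ function $W=(R,S,Z)$ with values in $\mathbb R\times\mathbb R\times\mathbb R^j$, $j\le2$, on $\{0\le t\le4,\ t-\ell\le x\le8-t\}$ has both of the following properties.
\begin{enumerate}
\item[(a)] With $\alpha=R-S$ and $|f_1|,|f_2|\le\eta|W|$,
\[
(\partial_t+\partial_x)R=\alpha^2+f_1,\qquad(\partial_t-\partial_x)S=\alpha^2+f_2,\qquad|\partial_tZ|\le\alpha^2+\eta|W|.
\]
\item[(b)] At $t=0$ we have $|S|,|Z|\le\eta$ on $[-\ell,8]$, $|R|\le\eta$ on $[0,8]$, and $\max|R|=\max R=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $W$ exists. Backward characteristics do not leave the triangle $t\le x\le8-t$. A continuity argument therefore gives $|W|\le C\eta$ there, and in particular on the line $x=t$.

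Now use the coordinates $(t,y)$ with $y=x-t\in[-\ell,0]$. The three derivatives in (a) become $\partial_t$, $\partial_t-2\partial_y$ and $\partial_t-\partial_y$. Let
\[
Q(t)=\int_0^t\!\!\int_{-\ell}^0\alpha^2\,dy\,ds,\qquad N(t)=Q(t)+\eta\int_0^t\!\!\int_{-\ell}^0|W|\,dy\,ds.
\]
Integrating the inequalities for $|R|$, $|S|$, $|Z|$ over $[0,t]\times[y,0]$ gives $\int|R(t)|\,dy\le\ell+N(t)$ and
\begin{equation}\label{eq:L1}
\int_{-\ell}^0|W(t,y)|\,dy+\sup_y\int_0^t(|S|+|Z|)(s,y)\,ds\le C(\eta+N(t)).
\end{equation}
Consequently $N-Q\le C\eta(\ell+N)$. For small $\eta$ this gives $N-Q\le\ell+Q/8$, and so
\[
\int_{-\ell}^0R\,dy\ge-\ell+Q-(N-Q)\ge\tfrac78Q-2\ell.
\]
On the other hand, $\partial_t\alpha=f_1-f_2-2\partial_yS$. An integration by parts in $y$ yields
\[
\int_{-\ell}^0R\,dy=\int_{-\ell}^0\alpha\,dy+\ell S(t,0)+\frac12\frac d{dt}\int_{-\ell}^0(y+\ell)\alpha\,dy-\frac12\int_{-\ell}^0(y+\ell)(f_1-f_2)\,dy.
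\]
By \eqref{eq:L1}, the last term is at most $\ell+Q/8$. Hence
\[
\tfrac34Q(t)\le C\ell+\int_{-\ell}^0\alpha\,dy+\frac12\frac d{dt}\int_{-\ell}^0(y+\ell)\alpha\,dy.
\]
Multiply by $(4-t)^3$ and integrate over $[0,4]$. With $I=\iint(4-t)^4\alpha^2$, we obtain
\[
I\le C\ell+C\iint(4-t)^2|\alpha|\le C\ell+C\sqrt{\ell I}.
\]
Thus $I\le C\ell$, and $N(2)\le C\ell$.

Choose $y_0$ with $R(0,y_0)=1$. On the line $y=y_0$, as long as $R\ge1/2$, we have $R'\ge R^2-\phi R$ with $\phi=\eta+C(|S|+|Z|)$. By \eqref{eq:L1}, $\int_0^2\phi\,dt\le C\eta$. So $\tilde R=R\exp\int_0^t\phi$ satisfies $\tilde R'\ge e^{-C\eta}\tilde R^2$. For small $\eta$, it follows that $R$ stays above $1/2$ and blows up before time $e^{C\eta}<2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blow}}

By uniqueness the solution is planar: $u\ed=ae_1$ and $U\ed=\sigma e_1\otimes e_1$, where $a,\sigma,p\ed$ depend only on $t$ and $x=x_1$. It satisfies \eqref{eq:arz} with $f=a^2$; in this proof we keep the means of $\sigma$ and $f$. Put
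\begin{equation}\label{eq:RSZ}
R=\frac\kappa4(r+a),\qquad S=\frac\kappa4(r-a),\qquad Z=\frac{\kappa^2}4z.
\end{equation}
Then
\begin{equation}\label{eq:planar}
(\partial_t+c\partial_x)R=(\partial_t-c\partial_x)S=\partial_tZ=G:=(R-S)^2-\frac{\kappa^2}2(R+S)-\frac Z\nu.
\end{equation}
Initially $Z=0$ and $R=-S=\kappa B\chi_h/4$. Let $M(t)=\max_xR(t,x)$ and $M_0=M(0)\in[\kappa B/8,\kappa B/4]$. Then $R(0,\cdot)\ge-2hM_0$ everywhere, and $|R(0,\cdot)|\le2hM_0$ outside $[-h,0]+\mathbb Z$.

Let $\eta$ be a small absolute constant, let $K=\eta^{-3}$, and put $M_1=\eta^{-1}\max\{M_0,c,1/\nu\}$. The hypotheses imply
\begin{equation}\label{eq:param}
\kappa^2\le\eta^2M_0,\qquad h\le\eta^3\min\{1,c\nu\},\qquad hM_1/c\le\eta^2.
\end{equation}
Suppose, for a contradiction, that $\Ted>3/M_0$. In this proof $C$ does not depend on $\eta$.

\textbf{Step I. Growth of the pulse.} Let $\Sigma_\pm=\{(t,x):x\mp ct\in[-h,0]+\mathbb Z\}$. We assume on $[0,t]$ that $M_0/2\le M\le M_1$ and
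\begin{equation}\label{eq:boot2}
\begin{gathered}
R\ge-\eta M,\qquad-2M\le S\le\eta M,\qquad|Z|\le\eta\nu M^2,\\
R\le\eta M\ \text{ outside }\Sigma_+,\qquad S\ge-\eta M\ \text{ outside }\Sigma_-.
\end{gathered}
\end{equation}
These inequalities are strict at $t=0$. At a maximum point of $R$ they give $G\ge M^2/2$. So the Lipschitz function $M$ satisfies $M'\ge M^2/2$ almost everywhere. In particular,
\begin{equation}\label{eq:M}
M\text{ is increasing},\qquad\int_0^tM^2\,ds\le2M(t),\qquad t<2/M_0.
\end{equation}

A characteristic transversal to $\Sigma_\pm$ meets this set during a periodic set $J$ of times, of density $h$ and period at most $1/c$. Every nondecreasing $\phi\ge0$ satisfies
\begin{equation}\label{eq:cross}
\int_{J\cap[0,t]}\phi\,ds\le h\int_0^t\phi\,ds+\frac hc\phi(t).
\end{equation}
To see this, divide $[0,t]$ into periods starting from $t$, and compare each period with the following one. For $\phi=M^2$, the right-hand side is at most $C\eta^2M(t)$, by \eqref{eq:param} and \eqref{eq:M}.

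From \eqref{eq:boot2} and \eqref{eq:planar} we get
\[
|\partial_tZ+Z/\nu|\le CM^2(\eta^2+1_{\Sigma_+}+1_{\Sigma_-}).
\]
Duhamel's formula and \eqref{eq:cross} with $\phi(s)=e^{-(t-s)/\nu}$ give $|Z|\le C\eta^2\nu M^2$. Hence
\[
|G-(R-S)^2|\le C\eta^2M^2.
\]
We now integrate \eqref{eq:planar} along characteristics, using \eqref{eq:M} and \eqref{eq:cross}.
\begin{itemize}
\item Since $G\ge-C\eta^2M^2$, we get $R\ge-C\eta^2M$ and $S\ge-M_0-C\eta^2M$ everywhere. We also get $S\ge-C\eta^2M$ outside $\Sigma_-$.
\item Outside $\Sigma_+$ we have $G\le CM^2(\eta^2+1_{\Sigma_-})$. Hence $R\le C\eta^2M$ there.
\item Wherever $S\ge0$ we have $G\le CM^2(\eta^2+1_{\Sigma_+})$. Hence $S\le C\eta^2M$ everywhere.
\item Since $|G|\le CM^2(\eta^2+1_{\Sigma_+}+1_{\Sigma_-})$, we get $|Z|\le C\eta^2M$.
\end{itemize}
For small $\eta$ these bounds strictly improve \eqref{eq:boot2}. So they persist until a time $t_1<2/M_0$ at which $M(t_1)=M_1$.

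\textbf{Step II. Blow-up.} At time $t_1$ we have $|S|,|Z|\le2\eta M_1$ everywhere, and $|R|\le\eta M_1$ outside $\Sigma_+$. Substitute $t=t_1+t'/M_1$ and $x=ct_1+cx'/M_1$, and divide the unknowns by $M_1$. The speeds become $\pm1$. The linear coefficients become $\kappa^2/(2M_1)$ and $1/(\nu M_1)$, both at most $\eta$. The strip has width $\ell=hM_1/c\le\eta^2$, and the spatial period is $M_1/c\ge1/\eta>9$.

Since $t_1+4/M_1<3/M_0$, the solution is smooth for $t'\le4$. This contradicts Lemma~\ref{lem:local}, applied with $2\eta$ in place of $\eta$. Thus $\Ted\le3/M_0\le24/(\kappa B)$.

\subsection{Proof of Theorem~\ref{thm:wrong}}

Let $m=2\pi(e_1+e_2)$, $k=2\pi\lceil1/\delta\rceil e_1$ and $l=k+m$. Let $e'$ be the unit vector in the span of $e_1,e_2$ with $e'\perp l$ and $e'\cdot e_2>0$. Then $e'\to e_2$. Take
\[
u_0\ed=\eta\delta^{-1/2}\big(e_2\cos(k\cdot x)+e'\cos(l\cdot x)\big).
\]
This field is divergence-free, $\|u_0\ed\|_0=2\eta\delta^{-1/2}$, and $\|u_0\ed\|_{-1}\le\eta\sqrt\delta$. We have $a^L=0$, and $\|w^L\|_{Y_\infty}\le C\eta$ by \eqref{eq:wL}. Lemma~\ref{lem:lin} gives $\|u\ed\|_{Y_t}\le C\eta+\|u\ed\|_{Y_t}^2$. So for small $\eta$ the solution is global, and
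\begin{equation}\label{eq:picard}
\|w-w^L-\cS[w^L\otimes w^L]\|_{Y_\infty}\le C\eta^3.
\end{equation}

In $w^L$, the two cosines are multiplied by $\phi_k(t)$ and $\phi_l(t)$, where
\[
\phi_j(t)=e^{-t/(2\delta)}\Big(\cos\lambda_jt+\frac{\sin\lambda_jt}{2\delta\lambda_j}\Big),\qquad\lambda_j=\Big(\frac{|j|^2}\delta-\frac1{4\delta^2}\Big)^{1/2}.
\]
Here $\delta\lambda_k\to\infty$ and $\delta|\lambda_l-\lambda_k|\le C\sqrt\delta$. Thus $\delta^{-1}\phi_k\phi_l$ is bounded by $C\delta^{-1}e^{-t/\delta}$, and its integral over $(0,\infty)$ tends to $1/2$. It is therefore an approximate identity of mass $1/2$. Moreover $w^L_m=0$ and
\[
(w^L\otimes w^L)_m=\frac{\eta^2}{4\delta}\phi_k\phi_l\,(e_2\otimes e'+e'\otimes e_2).
\]
Since $K_{|m|}\to|m|e^{-|m|^2t}$ in $L^2$, estimate \eqref{eq:picard} gives
\[
w_m=-\frac{i\eta^2}4(m\cdot e_2)\,e^{-|m|^2t}\,\PP_me_2+o(1)+\mathcal O(\eta^3)\quad\text{in }L^2(0,1).
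\]
The leading term is nonzero, because $m\cdot e_2=2\pi$ and $\PP_me_2=(e_2-e_1)/2$. Testing against a fixed smooth function proves the theorem for small $\eta$.

\subsection{Proof of Corollaries~\ref{cor:sharp} and \ref{cor:fixed}}

In Corollary~\ref{cor:sharp}, (a) implies \eqref{eq:H1}--\eqref{eq:H3} for the data in (b), because $c^{-1}\le\sqrt\epsilon$ and $\Lambda\le\delta^{-1/2}$. So (b) follows from Theorem~\ref{thm:conv}.

If (a) fails, then $\Lambda=\mathcal O(B)$ along a subsequence. Take $u=0$ and $T=1$, and use zero data off the subsequence. If $\Lambda=\delta^{-1/2}$ infinitely often, Theorem~\ref{thm:wrong} contradicts (b). Otherwise, apply Theorem~\ref{thm:blow} with amplitude $K(\kappa+\kappa^{-1})$, and choose $h$ so small that $\|u_0\ed\|_{-1}\to0$. Then $\Ted\le24/K\le1$, which again contradicts (b).

In Corollary~\ref{cor:fixed}, (a) is equivalent to $\Lambda\to\infty$. Fixed data have $A=\mathcal O(1)$, so Theorem~\ref{thm:conv} gives (b), together with a bound in $Y_T$. If (a) fails, then $\Theta^{-1}\le\kappa\le\Theta$ along a subsequence, for some $\Theta\ge1$. Since $c\ge1$ and $c\nu\ge1/\kappa$, Theorem~\ref{thm:blow} applies with the fixed values $B=K\Theta$ and $h=(K\Theta)^{-2}$. It gives $\Ted\le1$, although $u\equiv0$.

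It remains to prove the rate. In the following, bounds hold in $L^\infty(0,T;H^s)$ for every $s$. By \eqref{eq:energy}, $u\ed$ and $q$ are bounded. By the third equation of \eqref{eq:relax}, so is $U\ed$, and hence so are $\sigma$ and $\partial_tw=-\PP\dive U\ed$. Thus $H_1$ and $H_2$ in \eqref{eq:H} are $\mathcal O(\sqrt\epsilon)$. From \eqref{eq:a},
\[
\PP\dive(a\otimes a)=-\sqrt\epsilon\,\partial_t\PP(qa)-\sqrt\epsilon\,\PP(q\nabla\sigma).
\]
Consider the divergence-free field
\[
\tilde w=w+\delta\partial_tw+\PP\dive H_1-\sqrt\epsilon\,\PP(qa)=w+\mathcal O(\sqrt\epsilon+\delta).
\]
By \eqref{eq:w}, it solves \eqref{eq:ns} with a force and an initial error of size $\mathcal O(\sqrt\epsilon+\delta)$. Both $\tilde w$ and $u$ are bounded, so the $H^s$ energy estimate for $\tilde w-u$ gives the rate.

\subsection{Proof of Theorem~\ref{thm:Linf}}

In this proof constants may depend on $\epsilon$ and $\delta$. Let $0<\rho<\min\{1/8,c\eta\}$. With $n=x/|x|$ and $y=-|x|$, consider radial solutions
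\[
u\ed=-a\,n,\qquad U\ed=\sigma\,n\otimes n+\varsigma\,(I-n\otimes n),
\]
where $a,\sigma,\varsigma,p\ed$ depend on $(t,y)$. System \eqref{eq:relax} becomes
\begin{align*}
\epsilon\partial_tp\ed+\partial_ya&=\frac{(d-1)a}{|y|},&\partial_ta+\partial_y(p\ed+\sigma)&=\frac{(d-1)(\sigma-\varsigma)}{|y|},\\
\delta\partial_t\sigma+\partial_ya&=a^2-\sigma,&\delta\partial_t\varsigma&=\frac a{|y|}-\varsigma.
\end{align*}
Define $R,S,Z$ by \eqref{eq:RSZ}, and let $W=(R,S,Z,\varsigma)$. Then \eqref{eq:planar} holds up to linear forms in $W$ with coefficients $\mathcal O(1/|y|)$, and $\partial_t\varsigma$ is such a form. Since $\kappa+1/(c\epsilon)=c$, the linear coefficient of $R$ in its own equation is $(d-1)c/(2|y|)-\kappa^2/2$.

Take $R(0,y)=m\chi((y+\rho)/h)$ with $0<h<\rho$, and let $S=Z=\varsigma=0$ initially. We fix $m>0$ so small that the data are at most $\eta$ in $L^\infty$. For $t<\rho/c$, the solution is supported in $\rho-ct\le|x|\le\rho+h+ct<1/2$. So periodicity plays no role, and the solution remains radial. The equation
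\begin{equation}\label{eq:ric}
\bar R'=\bar R^2+\Big(\frac{(d-1)c}{2(\rho-ct)}-\frac{\kappa^2}2\Big)\bar R
\end{equation}
with $\bar R(0)=m$ has the solution
\[
\bar R(t)=\frac{mE(t)}{1-m\int_0^tE\,ds},\qquad E(t)=e^{-\kappa^2t/2}(1-ct/\rho)^{-(d-1)/2}.
\]
Because $d\ge3$, the integral of $E$ over $(0,\rho/c)$ diverges. Hence $\bar R$ blows up at a time $t_*<\rho/c$.

Fix $t_1<t_*$, and let $\Sigma=\{-h\le y+\rho-ct\le0\}$. Let $\mathfrak m(t)$ be the supremum at time $t$ of $|S|$, $|Z|$, $|\varsigma|$, and of $|R|$ outside $\Sigma$. A transversal characteristic spends a time at most $h/c$ in $\Sigma$. So, as long as $t\le t_1$ and $|W|\le1+\max_{[0,t_1]}\bar R$,
\[
\mathfrak m(t)\le Ch+C\int_0^t\mathfrak m\,ds,\qquad\text{and hence}\qquad\mathfrak m=\mathcal O(h).
\]
Along each characteristic in $\Sigma$, the function $R$ then solves \eqref{eq:ric} up to an error $\mathcal O(h)$, with initial value in $[0,m]$. For small $h$ this improves the assumed bound on $|W|$. So the solution reaches $t_1$, with $R\ge-Ch$ and
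\[
M_1:=\max R(t_1,\cdot)=\bar R(t_1)+\mathcal O(h).
\]

Substitute $t=t_1+t'/M_1$ and $y=-\rho+ct_1+cx'/M_1$, and divide $W$ by $M_1$. First choose $t_1$ so close to $t_*$ that three conditions hold: $t_1+4/M_1<\rho/c$; the domain of Lemma~\ref{lem:local} lies in $|y|\ge(\rho-ct_*)/2$; and the rescaled linear terms are bounded there by $\eta_0|W|$. Then choose $h$ so small that $hM_1/c\le\eta_0$ and $\mathfrak m(t_1)\le\eta_0M_1/2$. Lemma~\ref{lem:local}, with $(Z,\varsigma)$ as its last unknown, shows that $\Ted\le t_1+4/M_1<\eta$.

\section{Conclusions}\label{sec:concl}

For every way in which $\epsilon$ and $\delta$ tend to zero, and in every dimension $d\ge2$, the admissible Wiener amplitude of initial perturbations for \eqref{eq:relax} is exactly $o(\Lambda)$. Order-one perturbations need no condition on the divergence unless $\delta\asymp\sqrt\epsilon$ along a subsequence. At that scaling some condition on the acoustic part is necessary, even for fixed smooth data.

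Three questions remain open here. For $\epsilon\ll\delta^3$ our counterexample is solenoidal, and we do not claim that $\Lambda$ is optimal for purely acoustic perturbations. Theorem~\ref{thm:Linf} does not cover $d=2$. Finally, we have not studied strong convergence of the pressure, for which we refer to \cite{HRYZ,HRZ,WL1,WL2}.

\begin{thebibliography}{99}
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier-Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.
\bibitem{BNP} Y. Brenier, R. Natalini and M. Puel, \emph{On a relaxation approximation of the incompressible Navier-Stokes equations}, Proc. Amer. Math. Soc. 132 (2004), 1021--1028.
\bibitem{CL} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes}, J. Differential Equations 121 (1995), 314--328.
\bibitem{Chorin} A. J. Chorin, \emph{A numerical method for solving incompressible viscous flow problems}, J. Comput. Phys. 2 (1967), 12--26.
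\bibitem{Danchin} R. Danchin, \emph{Zero Mach number limit for compressible flows with periodic boundary conditions}, Amer. J. Math. 124 (2002), 1153--1219.
\bibitem{Escudero} C. Escudero, \emph{Blow-up of the hyperbolic Burgers equation}, J. Stat. Phys. 127 (2007), 327--338.
\bibitem{Hachicha} I. Hachicha, \emph{Global existence for a damped wave equation and convergence towards a solution of the Navier-Stokes problem}, Nonlinear Anal. 96 (2014), 68--86.
\bibitem{HRYZ} Q. Huang, C. Rohde, W.-A. Yong and R. Zhang, \emph{A hyperbolic relaxation approximation of the incompressible Navier-Stokes equations with artificial compressibility}, J. Differential Equations 438 (2025), 113339.
\bibitem{HRZ} Q. Huang, C. Rohde and R. Zhang, \emph{Convergence of a two-parameter hyperbolic relaxation system toward the incompressible Navier-Stokes equations}, arXiv:2601.19846v1 (2026).
\bibitem{IRZ} A. Ilyin, Yu. Rykov and S. Zelik, \emph{Hyperbolic relaxation of the 2D Navier-Stokes equations in a bounded domain}, Phys. D 376--377 (2018), 171--179.
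\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, \emph{Focusing at a point and absorption of nonlinear oscillations}, Trans. Amer. Math. Soc. 347 (1995), 3921--3969.
\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.
\bibitem{LeiLin} Z. Lei and F. Lin, \emph{Global mild solutions of Navier-Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 1297--1304.
\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Incompressible limit for a viscous compressible fluid}, J. Math. Pures Appl. 77 (1998), 585--627.
\bibitem{Masmoudi} N. Masmoudi, \emph{Incompressible, inviscid limit of the compressible Navier-Stokes system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 199--224.
\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
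\bibitem{PR} M. Paicu and G. Raugel, \emph{Une perturbation hyperbolique des \'equations de Navier-Stokes}, ESAIM Proc. 21 (2007), 65--87.
\bibitem{Schochet} S. Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations 114 (1994), 476--512.
\bibitem{Temam} R. Temam, \emph{Sur l'approximation de la solution des \'equations de Navier-Stokes par la m\'ethode des pas fractionnaires (I)}, Arch. Rational Mech. Anal. 32 (1969), 135--153.
\bibitem{WL1} L. Wang and W. Lin, \emph{Linear corrector estimates and corrected pressure convergence for a two-parameter hyperbolic relaxation of the incompressible Navier-Stokes equations}, arXiv:2609.13222 (2026).
\bibitem{WL2} L. Wang and W. Lin, \emph{Nonlinear concentration and optimal affine pressure recovery for a three-dimensional hyperbolic relaxation of Navier-Stokes}, arXiv:2612.08108 (2026).
\end{thebibliography}

\end{document}
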